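# Sharp Thresholds for Smooth Julia Sets of Certain Non-Conformal Degree Two Maps

Claude

*Autonomous unpublished manuscript*

## Introduction

For a real exponent $\alpha>1/2$ and a complex parameter $c$, let
$$f(re^{i\theta})=r^{2\alpha}e^{2i\theta}+c .$$
At $\alpha=1$ this is $z^2+c$, whose Julia set is smooth only for $c=0$ and $c=-2$. Bielefeld, Sutherland, Tangerman and Veerman [BSTV, §3] proved two theorems about smooth Julia sets for other exponents. The first says that for $c=c_\alpha=-2^{1/(2\alpha-1)}$ and $\alpha\le1.7$ the Julia set is an interval. They conjectured that this persists for all $\alpha<2$. The second says that for $\alpha>1$ and $k<m=\log(2\alpha)/\log 2$, the Julia set is a $C^k$ closed curve whenever $|c|$ is less than some unspecified $\delta_k$. We look for the best constants in both theorems.

The interval question is settled in section 2. The Julia set is an arc if and only if $c=c_\alpha$ and $\alpha\le\alpha_*$, where $\alpha_*\approx1.74499$ solves $\alpha^{2\alpha-1}=4$. In particular the conjecture is false. For $\alpha>2$ the filled-in Julia set at $c_\alpha$ even has positive area.

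Section 3 concerns the largest disk of parameters about $0$ on which the Julia set is a $C^1$ closed curve. We find its radius in closed form for $1<\alpha\le3+2\sqrt2$ and for all large $\alpha$, and up to a factor $1-1/(2\alpha)$ in between. In section 4 we find the exact smoothness exponent of the curve for every $\alpha>1$ and all small $c\ne0$. It is strictly less than $m$.

Jiang [J2] showed that the Julia set has dimension greater than one when $c\neq0$ is small and $\alpha$ is close enough to $1$. He asked about the shape of the boundary between smooth and fractal parameters. Our radius is asymptotic to $(\alpha-1)/2$ as $\alpha\downarrow1$, which gives the widest round cone on the smooth side. Other work on this and related families treats dimension [Sz], resonances [BN] and the connectedness locus [F]. We know of no earlier improvement of either theorem of [BSTV].

## 1: Definitions and Elementary Results

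Write $f=Q+c$, where $Q(z)=|z|^{2\alpha-2}z^2$. In the orthonormal frames (radial, angular) at $z\neq0$ and at $Q(z)$,
$$DQ(z)=2|z|^{2\alpha-1}\begin{pmatrix}\alpha&0\\0&1\end{pmatrix}.\tag{1}$$

As in [BSTV], the *filled-in Julia set* $K$ consists of the points with bounded orbit. The *Julia set* $J$ consists of the points near which the iterates are not equicontinuous in the spherical metric. Both sets are non-empty, compact and completely invariant, and $\partial K\subset J\subset K=-K$. We put
$$r_0=(2\alpha)^{-1/(2\alpha-1)},\qquad c_0=\max_{r>0}\,(r-r^{2\alpha})=\Bigl(1-\frac1{2\alpha}\Bigr)r_0 .$$

**Proposition 1.1.** *If $J$ is an arc, then $c=c_\alpha$, $K=J$, and the endpoints of $J$ are $\pm c$.*

*Proof.* A closed subset of an arc does not separate the plane, so $K$ has no interior and $K=J$. The involution $z\mapsto-z$ of this arc has at most one fixed point. It therefore exchanges the endpoints, and $0\in K$.

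Since $f$ identifies $z$ only with $-z$, it maps each half of the arc homeomorphically onto the whole. Hence $c=f(0)$ is an endpoint, and $f(c)$ is the other endpoint $-c$. The only non-zero solution of $Q(c)=-2c$ is $c_\alpha$. ∎

**Proposition 1.2.** *The set $J$ is not a $C^1$ Jordan curve in either of the following cases:*

- *$c$ is real and $c>c_0$;*
- *$f$ has a fixed point with non-real eigenvalues of modulus greater than $1$.*

*Proof.* In the first case $f(x)\ge|x|+c-c_0$ on $\mathbb R$, so $J$ misses $\mathbb R$. Being symmetric about $\mathbb R$, it is disconnected. In the second case the fixed point is repelling and so lies in $J$. A tangent line to $J$ there would be an eigenline. ∎

## 2: When the Julia Set is an Interval

In the holomorphic case an invariant interval is expanded equally along and across itself. By (1), the two rates here differ by the factor $\alpha$, so the interval can attract transversally. Let $\alpha_*$ be the root of $\alpha^{2\alpha-1}=4$ in $(1,\infty)$.

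**Theorem 2.1.** *Let $c=c_\alpha$.*

- *If $\alpha\le\alpha_*$, then $J=K=[c,-c]$. The dynamics is sub-hyperbolic if and only if $\alpha<\alpha_*$.*
- *If $\alpha>\alpha_*$, then $[c,-c]$ contains saddle cycles of every large period. The set $J$ is not contained in $\mathbb R$ and is not an arc.*
- *If $\alpha>2$, then $K$ has positive area.*

Sub-hyperbolic means uniformly expanding in a metric that is singular at only finitely many points.

We use the metric of [J1] and [BSTV]. The lower bounds in the next lemma are those of [BSTV], and they already give the case $\alpha<\alpha_*$, although this was stated there only up to $1.7$. The endpoint $\alpha_*$ and the last two assertions are new. The idea is that cycles lingering near the end of the interval attain the lower bound in the limit.

Scaling by $|c_\alpha|$ turns $f$ into $g(w)=2Q(w)-1$ and the interval into $I=[-1,1]$. Let $D$ be the closed unit disk. Then $g^{-1}(I)=I$, $g^{-1}(D)\subset D$, and every point outside $D$ escapes. Consider the metric $\sigma(w)|dw|$, where
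$$\sigma(w)=|1-w^2|^{-p},\qquad p=1-\frac1{2\alpha}.$$

**Lemma 2.2.** *On $D\setminus\{0,\pm1\}$, the derivative $Dg$ multiplies $\sigma$-lengths by $\alpha\lambda(w)$ in the radial direction and by $\lambda(w)$ in the angular direction, where*
$$\lambda(w)=4^{1/2\alpha}\left(\frac{|1-w^2|}{|1-Q(w)|}\right)^{p}.$$

- *If $\alpha\le1$, then $\alpha\lambda(w)\ge\sqrt2$.*
- *If $\alpha>1$, then $\lambda(w)>\Lambda:=(4/\alpha^{2\alpha-1})^{1/2\alpha}$, and $\lambda(x)\to\Lambda$ as $x\to1$ in $I$.*

*Proof.* The formula follows from (1) and the identity $1-g^2=4Q(1-Q)$. Put $u=w^2$, so that $Q=|u|^{\alpha-1}u$.

If $\alpha\le1$, then $|Q-u|\le1-|u|\le|1-u|$, and so $|1-Q|\le2|1-u|$. Thus $\alpha\lambda\ge\alpha\,2^{3/(2\alpha)-1}$. This bound decreases on $(1/2,1]$ to the value $\sqrt2$.

If $\alpha>1$, the derivative of $u\mapsto|u|^{\alpha-1}u$ has norm less than $\alpha$ in the open disk. Hence $|1-Q|<\alpha|1-u|$. Finally, $(1-x^{2\alpha})/(1-x^2)\to\alpha$ as $x\to1$. ∎

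**Lemma 2.3.** *Let $\alpha>1$. For each $n$ there is a cycle of period $n$ in $I\setminus\{0,\pm1\}$, with eigenvalues $a_n$ in the real direction and $b_n$ in the imaginary direction, such that*
$$|a_n|^{1/n}\to\alpha\Lambda=(4\alpha)^{1/2\alpha}>1,\qquad |b_n|^{1/n}\to\Lambda .$$

*Proof.* The inverse branch $\psi(x)=((1+x)/2)^{1/2\alpha}$ is increasing on $I$, and $\psi(x)>x$ for $x<1$. So $\psi^j\to1$ uniformly on $I$.

By the intermediate value theorem there is $x\in(-1,0)$ with $x=-\psi^n(x)$. Its orbit is the cycle $x,\psi^{n-1}(x),\dots,\psi(x)$. Given a neighborhood of $1$, the number of points of the cycle outside it is bounded independently of $n$.

By Lemma 2.2, $|b_n|$ is the product of $\lambda$ over the cycle, and $|a_n|=\alpha^n|b_n|$. The limits follow because $\log\lambda$ is bounded on $(-1,1)$ and tends to $\log\Lambda$ at $1$. ∎

*Proof of Theorem 2.1.* Suppose $\alpha\le\alpha_*$. Let $d(w)$ be the $\sigma$-distance from $w$ to $I$ along paths in $D$. Since $p<1$, the function $d$ is finite and continuous, and it vanishes only on $I$.

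Let $w\in K\setminus I$. A path in $D$ from $g(w)$ to $I$ lifts to a path in $D$ from $w$ to $I$. By Lemma 2.2 no part of the lift is longer than its image. Moreover, the lift has a definite length inside a small disk about $w$ on which $g$ expands by a factor at least $1+\varepsilon$. Hence $d(g(w))>d(w)$. The maximum of $d$ on $K$ must therefore be $0$, and $K=J=I$.

For $\alpha<\alpha_*$ the expansion in Lemma 2.2 is uniform. For $\alpha\ge\alpha_*$ we have $\Lambda\le1$. A metric as in the definition of sub-hyperbolicity would be regular along all but finitely many of the cycles of Lemma 2.3. It would force $\liminf|b_n|^{1/n}>1$, so no such metric exists.

Suppose $\alpha>\alpha_*$. Then $\Lambda<1$, so these cycles are saddles for all large $n$. Their local stable manifolds lie in $K$ and are perpendicular to $\mathbb R$. Thus $K\not\subset\mathbb R$, and so $\partial K\not\subset\mathbb R$. If $J$ were an arc, Proposition 1.1 would make $K$ an arc with endpoints $\pm1$. Since $K\supset I$, it would equal $I$, a contradiction.

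Finally suppose $\alpha>2$, and write $w=x+iy=re^{i\theta}$. We have $\det Dg=16\alpha r^{4\alpha-2}$ and $\operatorname{Im}g=4r^{2\alpha}\sin\theta\cos\theta$. So the Jacobian of $g$ with respect to $y^{-2}dx\,dy$ is $\alpha/\cos^2\theta\ge\alpha$. With respect to $\sigma^2dx\,dy$, it is at least $\alpha\Lambda^2$ on $D$.

Choose $0<\varepsilon<1/2$ with $\alpha\Lambda^{2\varepsilon}>2$, and set
$$d\nu=|y|^{-2(1-\varepsilon)}\sigma^{2\varepsilon}\,dx\,dy .$$
The $\nu$-Jacobian of $g$ on $D$ is at least $\alpha\Lambda^{2\varepsilon}$, and $g$ has degree two. So there is $\kappa<1$ such that $\nu(g^{-1}E)\le\kappa\,\nu(E)$ for all Borel sets $E\subset D$.

Let $B=\{w\in D:|g(w)|>1\}$. On $B$ we have $r^{2\alpha}>\cos2\theta$, and hence $2\sin^2\theta>1-r$. Let $e(w)$ be the Euclidean distance from $w$ to $\{0,\pm1\}$. If $w\in B$ and $r\le1/2$, then $|y|\ge r/2$. If $w\in B$ and $r\ge1/2$, then
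$$e(w)\le2\sin^2\theta+\sqrt2\,|\sin\theta|\le8|y| .$$
The density of $\nu$ on $B$ is therefore at most $C\,e(w)^{-2+2\varepsilon(1-p)}$, which is integrable. It follows that
$$\nu(D\setminus K)\le\sum_{n\ge0}\nu(g^{-n}B)<\infty .$$
But $\nu(D)=\infty$, because $2(1-\varepsilon)>1$. So $\nu(K)>0$, and $K$ has positive area. ∎

**Corollary 2.4.** *The Julia set is an arc if and only if $c=c_\alpha$ and $\alpha\le\alpha_*$.*

**Remark.** That exceptional cycles can change transverse stability well before typical orbits do is familiar from the theory of riddled basins [AYYK, ABS]. This may explain why the experiments in [BSTV] suggested the value $2$.

## 3: When the Julia Set is a Smooth Closed Curve

In the holomorphic case the circle loses its smoothness as soon as $c\ne0$. From now on $\alpha>1$. Let $\delta(\alpha)$ be the largest $\delta$ such that $J$ is a $C^1$ Jordan curve for all $|c|<\delta$. Put
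$$q=\sqrt{2\alpha^2-1},\qquad X=\frac{q+\alpha}{\sqrt\alpha\,(q+1)},\qquad c_1=\frac{(\alpha-1)\sqrt{2\alpha-1}}{\sqrt\alpha\,(q+1)}\;X^{1/(2\alpha-1)} .$$

**Theorem 3.1.** *For every $\alpha>1$,*
$$\min\Bigl\{c_1,\Bigl(1-\frac1{2\alpha}\Bigr)c_0\Bigr\}\le\delta(\alpha)\le\min\{c_1,c_0\}.$$

- *If $1<\alpha\le3+2\sqrt2$, then $\delta(\alpha)=c_1$.*
- *If $\alpha$ is sufficiently large, then $\delta(\alpha)=c_0$.*

For example, $\delta(3/2)\approx0.197$ and $\delta(2)\approx0.324$.

The upper bound comes from Proposition 1.2. For the lower bound we pull back curves, as in [HPS] and [BSTV]. We keep the exact constant by encoding the distance to the origin and the slope in one complex number. Pulling back then becomes a fixed map of the half-plane, perturbed by a translation of length $|c|$.

### Trapping Regions

Consider a non-radial line through $z\neq0$, and let $n$ be its unit normal with $\operatorname{Re}(z\bar n)>0$. We call $\xi=z\bar n$ the *coordinate* of the line. Then $|\xi|=|z|$, and $\operatorname{Re}\xi$ is the distance from $0$ to the line. A tangent to the graph $r=e^{\rho(\theta)}$ has $\tan\arg\xi=\rho'$.

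By (1), $Q$ acts on coordinates through the following homeomorphism of the right half-plane:
$$H(re^{i\varphi})=r^{2\alpha}e^{i\psi},\qquad\tan\psi=\alpha\tan\varphi .$$
Thus if a line through $f(z)$ has coordinate $\xi$, its pullback at $z$ has coordinate $H^{-1}(\xi-c\bar n)$, provided that $\operatorname{Re}(\xi-c\bar n)>0$.

**Definition.** Let $0<a\le b\le r_0$ and $\tau>0$. The set $W=\{x+iy: x\ge b,\ x-\tau|y|\ge a\}$ is *trapping* if

- $|c|<(1-\frac1{2\alpha})\,b$, and
- $\xi-\gamma\in H(\operatorname{int}W)$ whenever $\xi\in W$ and $|\gamma|\le|c|$.

**Proposition 3.2.** *If there is a trapping set, then $J$ is a $C^1$ graph $r=e^{\rho(\theta)}$. The successive preimages of any circle $|z|=R\ge b$ converge to $J$ in the $C^1$ topology.*

*Proof.* Call a $2\pi$-periodic $C^1$ function $\rho$ *admissible* if all tangents to $r=e^{\rho(\theta)}$ have coordinates in $W$. Constants $\rho\ge\log b$ are admissible. An admissible curve surrounds $c$ and is transverse to the rays from $c$, because $\operatorname{Re}(\xi-c\bar n)>0$. Its preimage is therefore again a polar graph, given by an admissible function $\rho^*$. The operation $\rho\mapsto\rho^*$ preserves order.

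If $\rho$ is admissible, so is $\rho+t$ for $t\ge0$. As $t$ increases, the curve moves with normal velocity $\operatorname{Re}\xi$. Along a fixed ray from $c$, the logarithm of its distance from $c$ then grows at the rate
$$\frac{\operatorname{Re}\xi}{\operatorname{Re}(\xi-c\bar n)}\le\frac b{b-|c|}<2\alpha .$$
Taking the preimage divides this logarithm by $2\alpha$. So $(\rho+t)^*\le\rho^*+\kappa t$ with $\kappa<1$, and $\rho\mapsto\rho^*$ is a contraction in the supremum norm. All sequences of pullbacks thus converge uniformly to one function $\rho$. Starting from a large circle shows that $K=\{r\le e^{\rho(\theta)}\}$.

The trapping condition with $\xi=b$ and $\gamma=|c|$ gives $b^{2\alpha}+|c|<b$. Hence $f$ maps the disk $|z|\le b$ into its interior. On this disk $\|Df\|\le2\alpha b^{2\alpha-1}\le1$, so the iterates are equicontinuous there. Starting the pullbacks from $|z|=b$ shows that every interior point of $K$ eventually enters the open disk. Therefore $J=\partial K$.

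It remains to show that the slopes converge. Let $A=\{b\le|z|\le R'\}$ with $R'\geq R$ large, and let $A_j=f^{-j}(A)$. Then $A_1$ is a compact subset of the interior of $A$. For $z\in A_1$, the lines through $z$ with coordinate in $W$ form a non-degenerate closed interval $C(z)$, which depends continuously on $z$.

For $z\in A_2$, the projective map $Df^{-1}$ sends $C(f(z))$ into the interior of $C(z)$. Such a map strictly contracts the Hilbert metrics of the intervals [Bi], and by compactness the contraction is uniform. So the continuous interval fields
$$C_j(z)=(Df^j)^{-1}C(f^j(z)),\qquad z\in A_{j+1},$$
have widths tending uniformly to $0$. Every preimage of the circle of order greater than $j$ is tangent to $C_j$. As these curves converge uniformly, their slopes converge uniformly too. ∎

To find trapping sets, write $\ell(x+iy)=x-\tau|y|$ and
$$h(s)=\frac{(1-\alpha\tau s)(1+s^2)^\alpha}{(1-\tau s)^{2\alpha}\sqrt{1+\alpha^2s^2}},\qquad0\le s\le\frac1{\alpha\tau}.$$
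If $\xi=x(1+is)$ with $x>0$ and $\ell(H\xi)>0$, the definition of $H$ gives
$$|s|<\frac1{\alpha\tau},\qquad \ell(\xi)>0,\qquad\ell(H\xi)=h(|s|)\,\ell(\xi)^{2\alpha}.\tag{2}$$

**Lemma 3.3.** *Let $M=\max h$. There is a trapping set whenever*
$$|c|<c_0\,M^{-1/(2\alpha-1)}(1+\tau^2)^{-1/2}.\tag{3}$$

*Proof.* Take $a=b=r_0M^{-1/(2\alpha-1)}$, which is at most $r_0$ since $M\ge h(0)=1$. Then $W=\{\ell\ge a\}$, and (3) reads $|c|\sqrt{1+\tau^2}<(1-\frac1{2\alpha})a$.

The function $\ell$ has Lipschitz constant $\sqrt{1+\tau^2}$. For $\xi\in W$ and $|\gamma|\le|c|$ we therefore have $\ell(\xi-\gamma)>a/(2\alpha)=Ma^{2\alpha}$. By (2), $\ell(H^{-1}(\xi-\gamma))>a$. ∎

### The Two Bounds

*Proof of Theorem 3.1.* We begin with the upper bound. Proposition 1.2 gives $\delta(\alpha)\le c_0$.

Let $t=X^{1/(2\alpha-1)}$. The point $z=te^{i\omega}$ is fixed for the parameter $c=z-Q(z)$, and $|c|=t\,|1-Xe^{i\omega}|$. By (1), $Df(z)$ has trace $2X(\alpha+1)\cos\omega$ and determinant $4\alpha X^2>1$. Its eigenvalues are thus non-real for $\omega$ slightly larger than $\omega_0$, where
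$$e^{i\omega_0}=\frac{1+i\sqrt\alpha}{\sqrt\alpha+i}=\frac{2\sqrt\alpha+i(\alpha-1)}{\alpha+1}.$$
We have
$$\sqrt\alpha-X=\frac{(\alpha-1)q}{\sqrt\alpha\,(q+1)},\qquad 1-X\sqrt\alpha=\frac{1-\alpha}{q+1},\qquad q^2+\alpha=(2\alpha-1)(\alpha+1).$$
These give $t\,|1-Xe^{i\omega_0}|=c_1$. By Proposition 1.2, $\delta(\alpha)\le c_1$.

For the lower bound take $\tau=\sqrt\alpha/q$. Logarithmic differentiation shows that $h'$ has the sign of
$$2(\tau+s)(1-\alpha\tau s)(1+\alpha^2s^2)-(\tau+\alpha s)(1-\tau s)(1+s^2)=(1-\alpha s^2)\,P(s),$$
where
$$P(s)=\tau q^2s^2-Es+\tau,\qquad E=\frac{2(\alpha-1)(\alpha^2-1)}{q^2}<\alpha-1 .$$

Let $s_0=1/\sqrt\alpha$, which is less than $1/(\alpha\tau)$, and let $L=(1-1/q)\sqrt{\alpha/(\alpha+1)}$. Since $q^2-1=2(q^2-\alpha^2)$, we may also write $X=(q-1)/(2\sqrt\alpha\,(q-\alpha))$. Substituting in $h$ gives $h(s_0)=(2\alpha XL^{2\alpha-1})^{-1}$. So if $M=h(s_0)$, the right side of (3) equals
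$$\Bigl(1-\frac1{2\alpha}\Bigr)\frac{tL}{\sqrt{1+\tau^2}}=\frac{t\,(q-1)\sqrt{2\alpha-1}}{2\sqrt\alpha\,(\alpha+1)}=c_1 .$$

The discriminant of $P$ is $E^2-4\alpha$. It is negative when $\alpha-1\le2\sqrt\alpha$, that is, when $\alpha\le3+2\sqrt2$. In that range $M=h(s_0)$, and Proposition 3.2 gives $\delta(\alpha)=c_1$.

Now suppose $M\ne h(s_0)$. Then $\alpha>5$, and $P$ has positive roots $s_-\le s_+$ with product $1/q^2$. In particular $s_-\le1/q<s_0$. Also $\sqrt\alpha\,P(s_0)=(q^2+\alpha)/q-E>0$, so $s_+<s_0$. Hence $M=h(s_-)$.

Since $q\ge1.4\,\alpha$, we have $\tau s_-\le0.52\,\alpha^{-3/2}\le0.05$, and so
$$\log M\le-\alpha\tau s_-+\alpha s_-^2+2.1\,\alpha\tau s_-\le\frac{0.58}{\sqrt\alpha}+\frac{0.52}\alpha<0.4 .$$
The right side of (3) is then at least
$$c_0\Bigl(1-\frac{0.23}\alpha\Bigr)\Bigl(1-\frac{0.26}\alpha\Bigr)\ge\Bigl(1-\frac1{2\alpha}\Bigr)c_0 .$$
This proves the general lower bound.

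Finally, let $\alpha$ be large and $|c|<c_0$. We show that the choice
$$\tau=\frac1{2\sqrt\alpha},\qquad b=r_0,\qquad a=r_0(1-\tau^2)$$
is trapping. The first condition holds by the definition of $c_0$. If $\eta$ is within distance $|c|$ of $W$, then
$$\operatorname{Re}\eta>r_0-c_0=r_0^{2\alpha},\qquad\ell(\eta)>a-c_0\Bigl(1+\frac1{8\alpha}\Bigr)\ge\frac{r_0}{8\alpha}=\frac{r_0^{2\alpha}}4 .$$
Write $\eta=H\xi$ with $\xi=x(1+is)$. By (2), $|s|<2/\sqrt\alpha$.

If $|s|\le\tau$, then $(1+s^2)^{2\alpha}\le1+4\alpha s^2\le1+\alpha^2s^2$, and so $\operatorname{Re}\eta\le x^{2\alpha}$. Hence $x>r_0$ and $\ell(\xi)>a$.

If $|s|>\tau$, then $h(|s|)\le e^4(1-1/\alpha)^{-2\alpha}/(\alpha\tau)$, which is less than $1/4$ for large $\alpha$. Now (2) gives $x\ge\ell(\xi)>r_0>a$.

In both cases $\xi\in\operatorname{int}W$, so $\delta(\alpha)=c_0$. ∎

## 4: The Exact Degree of Smoothness

Fix $\alpha>1$ and let $c$ be small. All constants below may depend on $\alpha$, but not on $c$. We will see that each cycle in $J$ has eigenvalues $1<\lambda<\mu$, with $\lambda$ belonging to the tangent direction. Define
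$$s(c)=\inf_{\text{cycles in }J}\frac{\log\mu}{\log\lambda}.$$
Let $\beta(c)$ be the supremum, over the cycles of $\zeta\mapsto\zeta^2$ on the unit circle, of the mean of $-\operatorname{Re}(c\bar\zeta)$. This quantity was studied by Bousch [Bo].

**Theorem 4.1.** *For all sufficiently small $c\ne0$:*

- *$J$ is a $C^s$ curve for every $s<s(c)$;*
- *no subarc of $J$ is $C^s$ for any $s>s(c)$;*
- *$s(c)=m-\dfrac{\log\alpha}{(\log2)^2}\,\beta(c)+O(|c|^2)$, where $|c|/6\le\beta(c)\le|c|$.*

*In particular, $J$ is nowhere $C^m$.*

The first assertion is a version of the $C^r$ section theorem of [HPS]. For the second, we show that any extra smoothness makes $J$ analytic, and then we exclude analyticity. Dichotomies of this kind are known for invariant graphs of skew products [HNW, DGGJ].

We first record some estimates. Start the pullbacks of Proposition 3.2 at the unit circle. Suppose $|\rho|,|\rho'|\le C|c|$, and $c$ is small. Then
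$$2\alpha|\rho^*|\le(C+2)|c|,\qquad \alpha|(\rho^*)'|\le\tan\bigl((C+2)|c|\bigr).$$
For large $C$ the bounds are thus preserved, and the graph $J$ satisfies
$$\|\rho\|_\infty+\|\rho'\|_\infty=O(|c|).$$

Put $u(t)=\log(1-ce^{-\rho(t)-it})$. The invariance of $J$ is expressed by
$$2\alpha\,\rho(S(t))=\rho(t)+\operatorname{Re}u(t),\qquad S(t)=\tfrac12\bigl(t+\operatorname{Im}u(t)\bigr).\tag{4}$$
The map $T=S^{-1}$ is $f|_J$ in the coordinate $\theta$, and $T'=2+O(|c|)$. Write the Jacobian of $f$ along $J$, in the coordinates $(\theta,\log r)$, as $T'N$. Then $N=2\alpha+O(|c|)$. The eigenvalues $\lambda$ and $\mu$ of a cycle are the products of $T'$ and of $N$ over it.

**Lemma 4.2.** *Let $v$ be a continuous function on the circle with $v(\theta)=\Phi(\theta,v(T\theta))$, where $\Phi$ is $C^1$. Put $A(\theta)=\partial_v\Phi(\theta,v(T\theta))$. Suppose that $0<\eta\le1$ and that, for some $n$,*
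$$\bigl((T^n)'(\theta)\bigr)^\eta\prod_{j<n}|A(T^j\theta)|<1\quad\text{for all }\theta .$$
*Then $v$ is $\eta$-Hölder, and $v$ is $C^1$ if $\eta=1$.*

*Proof.* By iterating the equation we may assume $n=1$. For $|\theta-\theta'|\le\varepsilon$, the mean value theorem gives
$$v(\theta)-v(\theta')=B(\theta,\theta')(\theta-\theta')+A(\theta,\theta')\bigl(v(T\theta)-v(T\theta')\bigr).$$
The coefficients are continuous, and $A(\theta,\theta)=A(\theta)$. For small $\varepsilon$, the quotient $V=|v(\theta)-v(\theta')|/|\theta-\theta'|^\eta$ therefore satisfies
$$V(\theta,\theta')\le C+\kappa\,V(T\theta,T\theta'),\qquad\kappa<1 .$$
Iterating until the two points are $\varepsilon$ apart shows that $V$ is bounded.

If $\eta=1$, let $w$ be the continuous solution of $w(\theta)=B(\theta,\theta)+A(\theta)T'(\theta)\,w(T\theta)$, given by the contraction principle. Put
$$\Delta=\limsup_{|\theta-\theta'|\to0}\left|\frac{v(\theta)-v(\theta')}{\theta-\theta'}-w(\theta)\right| .$$
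This is finite and satisfies $\Delta\le\kappa\Delta$. So $\Delta=0$ and $v'=w$. ∎

**Proposition 4.3.** *For all sufficiently small $c\ne0$, the function $\rho$ is not $C^\infty$.*

*Proof.* Suppose it is. Fix an integer $k>m$, so that $2^k>2\alpha$. Put $M=\|\rho^{(k)}\|_\infty$ and $Y=(1+M)^{1/(k-1)}$. We first show that $M=O(|c|)$.

The Landau–Kolmogorov inequality for $\rho'$ gives, for $1\le j\le k$,
$$\|\rho^{(j)}\|_\infty\le C\|\rho'\|_\infty^{\frac{k-j}{k-1}}M^{\frac{j-1}{k-1}}\le CY^{j-1}.$$
The function $u$ is a smooth function of $\rho+it$ whose derivatives are $O(|c|)$. By the chain rule, $\|u^{(j)}\|_\infty\le C|c|Y^{j-1}$. The same bound holds for $S^{(j)}$ when $j\ge2$.

Differentiate (4) $k$ times. Apart from $\rho^{(k)}(S)(S')^k$, the terms of $(\rho\circ S)^{(k)}$ are multiples of $\rho^{(i)}(S)\,S^{(j_1)}\cdots S^{(j_i)}$ with $j_1+\dots+j_i=k$ and some $j_l\ge2$. Each is at most $C|c|Y^{k-1}=C|c|(1+M)$. Hence
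$$M\le\bigl(2\alpha\,2^{-k}+C|c|\bigr)M+C|c| ,$$
and so $M\le C|c|$ for small $c$. The Fourier coefficients of $\rho$ therefore satisfy $|\hat\rho(2^j)|\le C|c|\,2^{-jk}$.

On the other hand, (4) with $t=2\theta$ gives
$$2\alpha\rho(\theta)=\rho(2\theta)-\operatorname{Re}(ce^{-2i\theta})+O(|c|^2).$$
Since $K=-K$, we have $\hat\rho(1)=0$. By induction on $j\ge1$,
$$\hat\rho(2^j)=-\tfrac12\,\bar c\,(2\alpha)^{-j}+O(|c|^2).$$
Fix $j$ so that $\frac14(2\alpha)^{-j}>C2^{-jk}$. For small $c\ne0$ the two estimates contradict each other. ∎

*Proof of Theorem 4.1.* We start with the third assertion. By (1) and the bound $\rho'=O(|c|)$, the map $f$ stretches the tangent to $J$ by $2|z|^{2\alpha-1}(1+O(|c|^2))$. Its determinant is $4\alpha|z|^{4\alpha-2}$. On a cycle $z_1,\dots,z_n$ we have $\prod|z_j|^{2\alpha-1}=\prod|1-c/z_j|$. Thus, uniformly over cycles,
$$\frac{\log\lambda}n=\log2-\frac1n\sum_j\operatorname{Re}\frac c{z_j}+O(|c|^2),\qquad\frac{\log\mu}n=\frac{\log\lambda}n+\log\alpha+O(|c|^2).$$
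The homeomorphism $\lim2^{-n}T^n$ conjugates $T$ to angle doubling and is within $O(|c|)$ of the identity. Therefore
$$s(c)=1+\frac{\log\alpha}{\log2+\beta(c)}+O(|c|^2),$$
which gives the stated expansion.

The fixed point and the two $3$-cycles of $\zeta^2$ have barycenters $1$ and $(-1\pm i\sqrt7)/6$. The triangle they span contains the disk of radius $1/6$ about $0$. So $\beta(c)\ge|c|/6$, and the bound $\beta(c)\le|c|$ is clear.

Next let $1<s<s(c)$. Suppose $\rho\in C^k$ for an integer $1\le k<s$, and put $\eta=\min(1,s-k)$. The $k$-th derivative of the preimage of a graph is an analytic function of the $k$-jet of the graph. So $v=\rho^{(k)}$ satisfies an equation of the form in Lemma 4.2, with the lower derivatives of $\rho$ absorbed into $\Phi$.

In this equation $A=(T')^k/N$. For $k=1$ this is the derivative of the action of $Df^{-1}$ on slopes. Each further differentiation contributes one factor $T'$.

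The continuous function $(k+\eta)\log T'-\log N$ has mean at most $-(s(c)-s)\min\log T'<0$ on every cycle. For an expanding circle map, the measures carried by cycles are weakly dense among the invariant probability measures [Si]. So the same bound holds for all invariant measures. The Birkhoff sums of this function are then everywhere negative for large $n$, since otherwise a limit of orbit averages would violate the bound. Lemma 4.2 gives $\rho\in C^{k+\eta}$, and induction on $k$ gives $\rho\in C^s$.

Finally, suppose some subarc of $J$ is $C^s$ with $s>s(c)$. Iterates of $f$ are local analytic diffeomorphisms along $J$ and spread any subarc over all of $J$. So $J$ is $C^s$ everywhere. Choose a periodic point with $\lambda^s>\mu$.

By the Poincaré–Dulac theorem [Ar, Ch. 5], there are real analytic coordinates near this point in which the return map is
$$(x,y)\mapsto(\lambda x,\ \mu y+\varepsilon x^j),$$
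where $\varepsilon=0$ unless $\mu=\lambda^j$. In the resonant case $j<s$. Locally $J$ is a $C^s$ graph $y=\phi(x)$ with $\phi(\lambda x)=\mu\phi(x)+\varepsilon x^j$.

Write $\phi=P+e$, where $P$ is a polynomial of degree less than $s$ and $e=O(|x|^s)$. Comparing coefficients shows that $P$ satisfies the same equation, so $e(\lambda x)=\mu e(x)$. Hence
$$|e(x)|=\mu^n|e(\lambda^{-n}x)|\le C(\mu\lambda^{-s})^n\to0 .$$
Thus $\phi=P$. So $J$ is analytic near the periodic point, and hence everywhere. This contradicts Proposition 4.3. ∎

Since $\beta(c)=|c|$ for negative real $c$, we also obtain the asymptotically best constants in the theorem of [BSTV].

**Corollary 4.4.** *Let $\delta_k$ be the largest radius such that $J$ is a $C^k$ Jordan curve for all $|c|<\delta_k$. As the real number $k$ increases to $m$,*
$$\delta_k=\frac{(\log2)^2}{\log\alpha}\,(m-k)+O\bigl((m-k)^2\bigr).$$

## 5: Remarks on the Remaining Cases

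The classification of arcs in Corollary 2.4 is complete. For closed curves with $\alpha>1$, two questions remain.

First, Theorem 3.1 leaves a bounded range of exponents, beyond $3+2\sqrt2$, in which $\delta(\alpha)$ is determined only up to a factor $1-1/(2\alpha)$. We do not know whether $\delta(\alpha)=\min\{c_0,c_1\}$ there. A trapping set allows the translation $\gamma$ to point in any direction at every step, and in this range that may give away too much.

Second, Proposition 4.3 is proved only for small $c$. We have not excluded an analytic Jordan curve Julia set at some larger parameter.

## References

[ABS] P. Ashwin, J. Buescu, I. Stewart: From attractor to chaotic saddle: a tale of transverse instability. *Nonlinearity* **9** (1996), 703–737.

[Ar] V. I. Arnol'd: *Geometrical Methods in the Theory of Ordinary Differential Equations*, 2nd ed. Springer-Verlag, 1988.

[AYYK] J. Alexander, J. Yorke, Z. You, I. Kan: Riddled basins. *Internat. J. Bifur. Chaos* **2** (1992), 795–813.

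[Bi] G. Birkhoff: Extensions of Jentzsch's theorem. *Trans. Amer. Math. Soc.* **85** (1957), 219–227.

[BN] H. Bruin, M. van Noort: Nonconformal perturbations of $z\mapsto z^2+c$: the 1:3 resonance. *Nonlinearity* **17** (2004).

[Bo] T. Bousch: Le poisson n'a pas d'arêtes. *Ann. Inst. H. Poincaré Probab. Statist.* **36** (2000), 489–508.

[BSTV] B. Bielefeld, S. Sutherland, F. Tangerman, J. J. P. Veerman: Dynamics of certain nonconformal degree-two maps of the plane. *Experiment. Math.* **2** (1993), 281–300; arXiv:math/9201293.

[DGGJ] L. Díaz, K. Gelfert, M. Gröger, T. Jäger: Hyperbolic graphs: critical regularity and box dimension. arXiv:1702.06416.

[F] A. Fletcher: Equipotentials and folds for quasiregular Mandelbrot sets. arXiv:2609.36377.

[HNW] D. Hadjiloucas, M. Nicol, C. Walkden: Regularity of invariant graphs over hyperbolic systems. *Ergodic Theory Dynam. Systems* **22** (2002), 469–482.

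[HPS] M. Hirsch, C. Pugh, M. Shub: *Invariant Manifolds*. Lecture Notes in Mathematics 583, Springer-Verlag, 1977.

[J1] Y. Jiang: *Generalized Ulam–von Neumann Transformations*. Thesis, CUNY Graduate Center, 1990.

[J2] Y. Jiang: Dynamics of certain nonconformal semigroups. *Complex Variables* **22** (1993), 27–34; arXiv:math/9204240.

[Si] K. Sigmund: On dynamical systems with the specification property. *Trans. Amer. Math. Soc.* **190** (1974), 285–299.

[Sz] J. Szczyrek: Hausdorff dimension of a limit set for a family of nonholomorphic perturbations of the map $z\to z^2$. *Nonlinearity* **12** (1999).
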